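\documentclass[aps,prd,preprint,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Sharp Limits on the Diboson Couplings of Right-Handed $W'$ and $Z'$ Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $W'$ and $Z'$ bosons of an $SU(2)_R$ group decay into $WZ$ and $W^+W^-$
through two mixing angles, which are often treated as free parameters. We find
the exact tree-level region allowed for the two mixings when the scalars lie in
arbitrary representations. It is fixed by one number, the largest $SU(2)_R$
spin $j$ that takes part in electroweak symmetry breaking, and each of its
points is the vacuum of a renormalizable potential. The ratio
$\Gamma(W'\to WZ)/\Gamma(W'\to q\bar q')$, limited to $1/36$ in the usual
models, reaches $(j+\frac12)^2/36$ for half-odd $j$. If $g_R$ has no one-loop
Landau pole within twelve decades, the ratio is at most $4/9$ for any scalar
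sector with $\rho_0=1$. We also obtain a sharp limit on the $WH$ mode, and apply
the results to the benchmarks proposed for the 2 TeV diboson anomaly.
\end{abstract}

\maketitle

\section{Introduction}

In 2015 the ATLAS Collaboration saw an excess of boosted boson pairs near 2 TeV
\cite{atlas}. Cheung, Keung, Tseng, and Yuan \cite{ckty} interpreted it with the
$W'$ and $Z'$ bosons of an $SU(2)_R$ group. They varied the coupling $g_R$ and
the mixing angles $\phi_w$ and $\phi_z$ independently, and found a viable region
with $g_R\approx0.2-0.5$ and angles of $3\times10^{-3}-10^{-2}$. Run 2 did not
confirm the excess \cite{cms-jets,cms-comb}. For sequential fermion couplings,
the limits on the mixing now go down to about $3\times10^{-4}$ \cite{osland}.

Such analyses raise a question that does not depend on the fate of any one
excess. In a gauge theory both angles are determined by the vacuum expectation
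values (VEVs) of the scalars. Which pairs $(\phi_w,\phi_z)$ can a gauge theory
produce?

In this note we answer the question for $SU(2)_L\times SU(2)_R\times U(1)_X$ with
an arbitrary scalar sector. We rescale the two angles to parameters $\xi_w$ and
$\xi_z$, which equal $\sin2\beta$ and $1$ for the usual bidoublet, and determine
their allowed region exactly. Its simplest consequence is
\begin{equation}
 \xi_w+\tfrac12\,|\xi_z-1|\;\le\; j+\tfrac12 ,
 \label{diamond}
\end{equation}
where $j$ is the largest $SU(2)_R$ spin among the multiplets whose VEVs break
$SU(2)_L$. We assume nothing about the number of multiplets, their $SU(2)_L$
spins, CP, or the $\rho$ parameter. We then bound the $WH$ mode, and remove the
dependence on $j$ by using the running of $g_R$.

The closest earlier results are the following. Masso \cite{masso} examined a
general Higgs sector in left-right symmetric models, and his limit is usually
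quoted as $\phi_w\lesssim M_W^2/M_{W'}^2$. Langacker and Uma Sankar \cite{ls}
extended it to $g_R\neq g$, with a coefficient that depends on the
representations. Our limit on $\phi_w$ alone is the sharp version of that
statement, and we do not claim its form as new. Langacker \cite{langacker}
bounded the mixings by the measured shifts of the $W$ and $Z$ masses. Buen-Abad,
Cohen, and Schmaltz \cite{bcs} obtained $\sigma_{jj}\ge36\,\sigma_{WZ}$ when the
quarks are $SU(2)_R$ doublets. They noted that the Higgs field may sit in larger
multiplets, but worked with the two smallest. The Run 2 mass limits of
Ref.~\cite{solera} likewise use scalars in which $j\le\frac12$. Abe {\it et al.}
\cite{abe} derived $\Gamma_{WH}=\kappa_V^2\Gamma_{WZ}$ for custodial models whose
scalars are custodial singlets, and specific bidoublet models are treated in
Refs.~\cite{df,cklt}. To our knowledge the joint region, its realization, the
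general $WH$ inequality, and the $j$-independent limit have not appeared before.

The note is arranged as follows. Section II expresses the mixings and widths in
terms of the VEVs. The limits are derived in Sec.~III and compared with the 2 TeV
benchmarks and LHC data in Sec.~IV. In Sec.~V we construct renormalizable models
that saturate them. Section VI contains a summary and comments.

\section{Mixing and decays of the $W'$ and $Z'$ bosons}

The gauge couplings are $g$, $g_R$, and $g_X$, with $Y=T_R^3+X$ and $Q=T_L^3+Y$.
The hypercharge coupling $g_1$ satisfies
\begin{equation}
 g_1=g_R\,s_\phi=g_X\,c_\phi ,\qquad\mbox{so that}\qquad g_R>g_1\simeq0.357 ,
 \label{gmin}
\end{equation}
where $s_\phi=\sin\phi$ and $c_\phi=\cos\phi$. The right-handed quarks are
$SU(2)_R$ doublets.

The scalars form any finite set of multiplets $(j_L,j_R)_X$, labeled by their
spins. We collect them in one complex vector $\varphi$ with kinetic term
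$|D_\mu\varphi|^2$. A real multiplet is included as a complex one that obeys a
reality condition, rescaled by $1/\sqrt2$. The VEV $\Omega$ of $\varphi$ breaks
$SU(2)_L$ and obeys $Q\Omega=0$. We write
$\langle O\rangle=\Omega^\dagger O\,\Omega$ and work at tree level. Angles and
widths are given for small mixing, at leading order in $M_W/M_{W',Z'}$.

\subsection{The $W'$ boson}

Let $W_1$ and $W_2$ be the charged fields of $SU(2)_L$ and $SU(2)_R$. Their mass
matrix is
\begin{equation}
 {\cal M}_W^2=\begin{pmatrix}
 g^2\langle A\rangle & g g_R\langle T_L^-T_R^+\rangle\\
 g g_R\langle T_L^+T_R^-\rangle & g_R^2\langle (T_R^1)^2+(T_R^2)^2\rangle
 \end{pmatrix},\qquad A\equiv(T_L^1)^2+(T_L^2)^2 .
\end{equation}
A rotation generated by $T_R^3$ makes the off-diagonal entry real and
non-negative. It then equals $gg_R\langle C\rangle$, and we define
\begin{equation}
 C\equiv T_L^1T_R^1+T_L^2T_R^2 ,\qquad a\equiv\langle A\rangle ,\qquad
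 \xi_w\equiv\langle C\rangle/a .
\end{equation}
Since $M_W^2\simeq g^2a$, the mixing angle is
\begin{equation}
 \sin\phi_w\simeq\frac{g_R}{g}\,\xi_w\,\frac{M_W^2}{M_{W'}^2} .
\end{equation}

The $Z$ boson couples to $(g/\cos\theta_w)(T_L^3-Q\sin^2\theta_w)$. Its couplings
to $W_1$ and $W_2$ differ by $g/\cos\theta_w$, so the $W'WZ$ vertex has strength
$g\sin\phi_w/\cos\theta_w$ \cite{cklt}. The standard width formula
\cite{altarelli} gives
\begin{equation}
 \Gamma_{W'\to WZ}=\frac{g^2\sin^2\phi_w}{192\pi\cos^2\theta_w}\,
 \frac{M_{W'}^5}{M_W^2M_Z^2}=\rho_0\,\xi_w^2\,\frac{g_R^2M_{W'}}{192\pi} ,
 \qquad \rho_0\equiv\frac{a}{2\langle(T_L^3)^2\rangle} .
 \label{wz}
\end{equation}
Here $\rho_0$ is the $\rho$ parameter in the absence of mixing. The three quark
families together give $\Gamma_{W'\to q\bar q'}=3g_R^2M_{W'}/16\pi$, and so
\begin{equation}
 \frac{\Gamma_{W'\to WZ}}{\Gamma_{W'\to q\bar q'}}=\frac{\rho_0\,\xi_w^2}{36} .
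 \label{ratio}
\end{equation}
This ratio does not depend on $g_R$ or on any other open decay mode.

The observed Higgs boson $H$ is a neutral direction in field space,
$\varphi=\Omega+He$ with $e^\dagger e=\frac12$. Differentiating the mass matrix
along $e$ gives its couplings:
\begin{equation}
 \kappa_W=\frac{2\,{\rm Re}\,\Omega^\dagger Ae}{\sqrt a},\qquad
 \kappa_{2W}=4\,e^\dagger Ae,\qquad
 \xi_H=\frac{\partial_H\langle T_L^-T_R^+\rangle}{\sqrt a} .
 \label{kappa}
\end{equation}
The first two are the $HWW$ and $HHWW$ vertices in units of their Standard Model
(SM) values. The $W'WH$ vertex is $g_RM_W\xi_H$, up to mixing corrections of
relative order $M_W/M_{W'}$, and
\begin{equation}
 \Gamma_{W'\to WH}=|\xi_H|^2\,\frac{g_R^2M_{W'}}{192\pi} .
\end{equation}

\subsection{The $Z'$ boson}

After the photon is removed, the neutral fields $Z_1$ and $Z_2$ couple to
$\Omega$ through $(g/\cos\theta_w)T_L^3$ and $(g_R/c_\phi)(T_R^3+s_\phi^2T_L^3)$.
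The off-diagonal entry of their mass matrix is therefore
\begin{equation}
 ({\cal M}_Z^2)_{12}=-\frac{g\,g_R\,a}{c_\phi\cos\theta_w}
 \left(\xi_z-\frac{s_\phi^2}{\rho_0}\right),\qquad
 \xi_z\equiv-\frac{2\langle T_L^3T_R^3\rangle}{a} .
\end{equation}
Then $|\sin\phi_z|\simeq|({\cal M}_Z^2)_{12}|/M_{Z'}^2$. The $Z'WW$ vertex has
strength $g\cos\theta_w\sin\phi_z$, which gives
\begin{equation}
 \Gamma_{Z'\to W^+W^-}=\frac{g^2\cos^2\theta_w\sin^2\phi_z}{192\pi}\,
 \frac{M_{Z'}^5}{M_W^4}
 =\frac{(\xi_z-s_\phi^2/\rho_0)^2}{c_\phi^2}\,\frac{g_R^2M_{Z'}}{192\pi} .
 \label{ww}
\end{equation}
The parameters $\xi_w$ and $\xi_z$ are defined directly from the VEVs. The limits
on them below involve no expansion in the masses.

\section{Limits from the scalar sector and perturbativity}

\subsection{The allowed region of $(\xi_w,\xi_z)$}

Let $j$ be the largest $j_R$ among the multiplets with $j_L>0$ and a nonzero VEV.
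Put $J=j+\frac12$, and let $m_0=0$ for half-odd $j$ and $m_0=\frac12$ for integer
$j$. For $j\ge\frac12$ consider the ellipses
\begin{equation}
 E_m:\quad(\xi_w,\xi_z)=\left(\sqrt{J^2-m^2}\,\sin2\theta,\;
 1-2m\cos2\theta\right),\qquad 0\le\theta<\pi ,
\end{equation}
where $E_0$ is a line segment. Define
\begin{equation}
 K_j=\mbox{convex hull of }E_{m_0},\ E_{j-1/2},\ \mbox{and the point }(0,-2j),
 \label{Kj}
\end{equation}
and let $K_0$ be the origin. Our main result is that {\it the values of
$(\xi_w,\xi_z)$ that occur, over all scalar sectors with a given $j$, are exactly
the points of $K_j$ with $\xi_w\ge0$.}

To derive it, take real numbers $\alpha,\beta$ and form the Hermitian operator
\begin{equation}
 O=2\alpha\,C-4\beta\,T_L^3T_R^3 ,\qquad
 \langle O\rangle=2a\,(\alpha\xi_w+\beta\xi_z) .
\end{equation}

We start with a multiplet $(\frac12,j)$, $j\ge\frac12$. The operator $O$ conserves
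$m=T_L^3+T_R^3$. On the two states with $m=\pm J$ it equals $-2j\beta$. For
$|m|\le j-\frac12$ it acts on the pair $|\frac12,m-\frac12\rangle$,
$|-\frac12,m+\frac12\rangle$ as
\begin{equation}
 \begin{pmatrix}\beta-2\beta m&\alpha\sqrt{J^2-m^2}\\
 \alpha\sqrt{J^2-m^2}&\beta+2\beta m\end{pmatrix}.
\end{equation}
Its largest eigenvalue on the whole multiplet is thus
\begin{equation}
 h_j(\alpha,\beta)=\max\left\{-2j\beta,\;\;
 \beta+\max_m\sqrt{\alpha^2(J^2-m^2)+4\beta^2m^2}\right\}.
 \label{hj}
\end{equation}
The argument of the root is linear in $m^2$, so the inner maximum is reached at
$|m|=m_0$ or $|m|=j-\frac12$. For fixed $m$, the second entry is the maximum of
$\alpha\xi_w+\beta\xi_z$ on $E_m$. Hence $h_j$ is the maximum of
$\alpha\xi_w+\beta\xi_z$ on $K_j$. For $j=0$ we have $O=0$ and $h_0=0$.

Next, $h_j$ does not decrease with $j$. The shift $j\to j+\frac12$,
$|m|\to|m|+\frac12$ increases both $m^2$ and $J^2-m^2=(J-|m|)(J+|m|)$, so the
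second entry of Eq.~(\ref{hj}) does not decrease. The first entry does not
decrease for $\beta\le0$, and it lies below the second for $\beta>0$. Also
$h_{1/2}=\max\{-\beta,\beta+|\alpha|\}\ge0$. Therefore
$0=h_0\le h_{1/2}\le h_1\le\cdots$.

Now take any multiplet $(j_L,j_R)$ with $j_L>0$ and $j_R\le j$. We use the
familiar representation of spin $j_L$ as the symmetric part of $2j_L$ spins
$\frac12$. Since $O$ is linear in the $T_L^a$, it is the restriction of a sum of
$2j_L$ operators of the kind just diagonalized. Each of them is bounded above by
$h_{j_R}\le h_j$, so $O\le2j_Lh_j$. On the other hand
$A=j_L(j_L+1)-(T_L^3)^2\ge j_L$. As $h_j\ge0$, we arrive at the operator
inequality
\begin{equation}
 O\le2\,h_j(\alpha,\beta)\,A .
 \label{opineq}
\end{equation}
It also holds on $SU(2)_L$ singlets, where both sides vanish. Its expectation
value in $\Omega$ gives $\alpha\xi_w+\beta\xi_z\le h_j(\alpha,\beta)$ for all
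$\alpha$ and $\beta$. A closed convex set is the intersection of its supporting
half-planes, so $(\xi_w,\xi_z)$ lies in $K_j$.

For the converse, give a complex multiplet $(\frac12,j)_{-m}$ a VEV along the
neutral state
\begin{equation}
 \cos\theta\,|\tfrac12,m-\tfrac12\rangle+\sin\theta\,|-\tfrac12,m+\tfrac12\rangle .
 \label{state}
\end{equation}
This produces the point $\theta$ of $E_m$. The neutral state $|\frac12,j\rangle$
of $(\frac12,j)_{-J}$ produces $(0,-2j)$. Because $A=\frac12$ on all doublets,
several such multiplets produce the average of their points, weighted by the
squared VEVs. Every point of $K_j$ with $\xi_w\ge0$ is therefore reached, and with
$\rho_0=1$. This completes the derivation. We show in Sec.~V that these VEVs
minimize a renormalizable potential.

The choices $(\alpha,\beta)=(1,\pm\frac12)$ give Eq.~(\ref{diamond}). The choices
$(1,0)$ and $(0,\pm1)$ give
\begin{equation}
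 \xi_w\le\bar\xi_j\equiv
 \begin{cases}j+\frac12,&j\ \mbox{half-odd},\\
 \sqrt{j(j+1)},&j\ \mbox{integer},\end{cases}
 \qquad\quad|\xi_z|\le2j .
 \label{single}
\end{equation}
The first few values are listed in Table~\ref{tab}. For $j=\frac12$ the region is
the triangle $0\le\xi_w\le(1+\xi_z)/2$, $\xi_z\le1$, and Eq.~(\ref{ratio})
reproduces the factor 36 of Ref.~\cite{bcs}. Raising $j_L$ never enlarges the
region, whereas raising $j_R$ always does.

\begin{table}[t]
\caption{\small\label{tab}
The largest $\xi_w$, the largest ratio of widths for $\rho_0=1$, and the lower
limit $b_j$ on the contribution of the multiplet to the $SU(2)_R$ beta function.}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$j$&$1/2$&$1$&$3/2$&$2$&$5/2$&$3$&$7/2$&$4$&$9/2$\\ \hline
$\bar\xi_j$&$1$&$\sqrt2$&$2$&$\sqrt6$&$3$&$\sqrt{12}$&$4$&$\sqrt{20}$&$5$\\
$\Gamma_{WZ}/\Gamma_{q\bar q'}$&$1/36$&$1/18$&$1/9$&$1/6$&$1/4$&$1/3$&$4/9$&$5/9$&$25/36$\\
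$b_j$&$1/6$&$1$&$5/3$&$5$&$35/6$&$14$&$14$&$30$&$55/2$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The $WH$ mode}

Reference~\cite{ckty} takes $\Gamma_{WH}=\Gamma_{WZ}$. We now find how far this
can fail. Restrict all vectors to the multiplets with $j_L>0$ and a nonzero VEV.
This leaves $\kappa_W$ and $\xi_H$ unchanged and can only lower $\kappa_{2W}$.

On these multiplets $(x,y)={\rm Re}\,x^\dagger Ay$ is a real scalar product, and
$\hat C=A^{-1}C$ is symmetric with respect to it. Equation~(\ref{opineq}) with
$(\alpha,\beta)=(\pm1,0)$ shows that $\|\hat C\|\le\bar\xi_j$. We have
$(\Omega,\Omega)=a$ and $(\Omega,\hat C\Omega)=a\xi_w$. Thus the vector
$r=\hat C\Omega-\xi_w\Omega$ is orthogonal to $\Omega$, and
$\|r\|^2\le a(\bar\xi_j^2-\xi_w^2)$.

Let $e_\perp$ be the part of $e$ orthogonal to $\Omega$. From Eq.~(\ref{kappa}),
\begin{equation}
 \|e_\perp\|^2\le\tfrac14(\kappa_{2W}-\kappa_W^2),\qquad
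 {\rm Re}\,\xi_H=\frac{2(\hat C\Omega,e)}{\sqrt a}
 =\kappa_W\xi_w+\frac{2(r,e_\perp)}{\sqrt a} .
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}
 \left|{\rm Re}\,\xi_H-\kappa_W\xi_w\right|\le
 \sqrt{(\kappa_{2W}-\kappa_W^2)(\bar\xi_j^2-\xi_w^2)} .
 \label{higgs}
\end{equation}

This limit is sharp. Take one complex multiplet $(\frac12,j)_{-m_0}$, with
$\Omega$ and $e$ along the states (\ref{state}) at angles $\theta$ and $\theta'$.
Then $\kappa_{2W}=1$, $\kappa_W=\cos(\theta-\theta')$,
$\xi_w=\bar\xi_j\sin2\theta$, and $\xi_H=\bar\xi_j\sin(\theta+\theta')$, and the
two sides of Eq.~(\ref{higgs}) are equal.

If $H$ is a mixture of the VEV direction and singlets, $e_\perp$ vanishes and we
recover the relation of Ref.~\cite{abe}. In general, the $WH$ mode can be absent
only if $\xi_w\le\bar\xi_j\,(1-\kappa_W^2/\kappa_{2W})^{1/2}$. With doublets and
singlets alone $\kappa_{2W}\le1$, and $\kappa_W\ge0.95$ then requires
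$\xi_w<0.32\,\bar\xi_j$.

\subsection{A limit independent of the representations}

Large multiplets make a gauge coupling run quickly, a fact often used to restrict
their size \cite{mdm}. Suppose that the multiplet of spin $j$ is active above a
scale $\mu$ near the $SU(2)_R$ breaking scale, and evaluate $g_R$ there. At one
loop the Landau pole $\Lambda$ is given by
\begin{equation}
 \ln\frac{\Lambda}{\mu}=\frac{8\pi^2}{b\,g_R^2},\qquad
 b\ge-\frac{22}{3}+3+b_\Phi ,\qquad b_\Phi=\frac{N\,j(j+1)}{18} ,
 \label{landau}
\end{equation}
for $b>0$. The 3 comes from the quarks, and $N$ is the number of real components
of the multiplet. Other scalars and fermions only increase $b$.

Since $j_L>0$, we have $N\ge2(2j+1)$. For integer $j$ we have $N\ge3(2j+1)$,
because $(\frac12,j)$ is then not a real representation. These limits give the
values $b_j$ in Table~\ref{tab}. The weaker one reads
$b_\Phi\ge\frac29J(J^2-\frac14)$, and with $\xi_w\le J$ it implies
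\begin{equation}
 \xi_w\left(\xi_w^2-\tfrac14\right)\le\tfrac92\,b_\Phi .
 \label{cubic}
\end{equation}

Now require that the gauge group is unchanged and $g_R$ has no pole up to
$10^{12}\mu$. With Eq.~(\ref{gmin}) this gives $b<22.5$ and $b_\Phi<26.9$. Every
$j\ge4$ has $b_\Phi\ge27.5$, so $j\le\frac72$. For $g_R=g=0.65$ the same steps
give $b_\Phi<11.2$ and $j\le\frac52$. Under this requirement, every scalar sector
obeys
\begin{enumerate}
\item $\sin\phi_w\le4\,(g_R/g)\,M_W^2/M_{W'}^2$ and
 $\Gamma_{WZ}/\Gamma_{q\bar q'}\le4\rho_0/9$, for any $g_R$;
\item $\sin\phi_w\le3\,M_W^2/M_{W'}^2$ and
 $\Gamma_{WZ}/\Gamma_{q\bar q'}\le\rho_0/4$, for $g_R=g$.
\end{enumerate}
For comparison, Ref.~\cite{abe} allows a coefficient of about 15 in place of 3,
under the weaker requirement that $WW$ scattering be perturbative up to $M_{W'}$.

\section{$WZ$ and $W^+W^-$ rates at the LHC}

In this section $\rho_0=1$. It is convenient to use the reduced widths
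\begin{equation}
 G_W^2=\frac{192\pi\,\Gamma_{W'\to WZ}}{M_{W'}},\qquad
 G_Z^2=\frac{192\pi\,\Gamma_{Z'\to W^+W^-}}{M_{Z'}} .
\end{equation}
By Eqs.~(\ref{wz}) and (\ref{ww}), $G_W=g_R\xi_w$ and
$G_Z=g_R|\xi_z-s_\phi^2|/c_\phi$. Since
$|\xi_z-1|\ge\big||\xi_z-s_\phi^2|-c_\phi^2\big|$, Eq.~(\ref{diamond}) becomes
\begin{equation}
 G_W+\frac{c_\phi}{2}\,\big|G_Z-g_Rc_\phi\big|\le g_R\left(j+\tfrac12\right).
 \label{obs}
\end{equation}
The quark width fixes $g_R$ and $c_\phi$. Three partial widths thus give a lower
limit on $j$, even if no new scalar is seen.

We apply this to Ref.~\cite{ckty}. That paper normalizes the $W'WZ$ vertex as
$g\cos\theta_w\sin\tilde\phi_w$, so we compare widths and not angles. Its Table~I
gives $G_W\simeq306\sin\tilde\phi_w$ at 2 TeV, and its $Z'$ width gives
$G_Z\simeq350\sin\phi_z$. The quoted range $\sin\tilde\phi_w\ge3\times10^{-3}$,
$g_R\le0.5$ then has $\xi_w>1.8$. None of it can be obtained with $j\le1$,
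however many multiplets are used.

(i) The first pair of benchmarks has $g_R=0.4$,
$\sin\tilde\phi_w=3\times10^{-3}$, and $\sin\phi_z=2.28\times10^{-3}$. Thus
$G_W\simeq0.92$, $G_Z\simeq0.80$, and $c_\phi\simeq0.45$. The $W'$ width alone
means $\xi_w\simeq2.3$, which $j=2$ allows. The two widths together make the left
side of Eq.~(\ref{obs}) equal to $2.65\,g_R$, which requires $j\ge\frac52$. This
value is also sufficient. The widths are reproduced by
$(\xi_w,\xi_z)\simeq(2.3,1.7)$, which lies in the triangle with vertices $(0,1)$,
$(3,1)$, $(0,5)$ and hence in $K_{5/2}$.

(ii) The second $W'$ benchmark has $g_R=0.2$, in conflict with Eq.~(\ref{gmin}).
Its mixing, $\sin\tilde\phi_w=1.3\times10^{-2}$ or $G_W\simeq4.0$, is also hard to
obtain at a larger coupling. For any $g_R\le0.5$, Eqs.~(\ref{landau}) and
(\ref{cubic}) give
\begin{equation}
 b\,g_R^2\ge\frac29\left(\frac{G_W^3}{g_R}-\frac{G_W\,g_R}{4}\right)
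 -\frac{13}{3}\,g_R^2>27 ,
\end{equation}
which places the Landau pole below $20\mu$.

The enhanced mixing can be tested with existing data. CMS excludes a narrow
$W'\to WZ$ between 1.3 and 4.4 TeV at 95\% CL \cite{cms-jets} in model B of
Ref.~\cite{hvt}. That model has a quark coupling $g_F\le0.15$ and $B(WZ)<\frac12$,
so $g_F^2B<0.0113$.

Suppose that the right-handed quark mixing has the CKM moduli, that $H$ is
SM-like, and that only the $q\bar q'$, $WZ$, and $WH$ modes are open. The
Drell--Yan rate and the $WZ$ angular distribution do not depend on the quark
chirality. The parton luminosities cancel in the comparison, so the CMS exclusion
applies to a narrow $W'$ whenever
\begin{equation}
 g_R^2\,B(W'\to WZ)=\frac{g_R^2\,\xi_w^2}{36+2\xi_w^2}>0.0113 .
\end{equation}
By Eq.~(\ref{gmin}) this holds for every $g_R$ once $\xi_w\ge2$. It includes
benchmark (i), for which $\Gamma/M\simeq1.2\%$.

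\section{Renormalizable models that saturate the limits}

We begin with a small model that reaches $\xi_w=j+\frac12$ for any half-odd $j$.
It contains a complex doublet $\chi\sim(0,\frac12)_{1/2}$, a real triplet
$\Sigma\sim(0,1)_0$, and a real multiplet $\Phi\sim(\frac12,j)_0$. With positive
couplings, take
\begin{eqnarray}
 V&=&\lambda_\chi\left(\chi^\dagger\chi-\frac{u^2}{2}\right)^2
 +\lambda_\Sigma\sum_a\left(M_\Sigma\Sigma^a-\chi^\dagger\sigma^a\chi\right)^2
 \nonumber\\
 &&+\,\lambda'\,\Phi^\dagger\left[(\Sigma^aT_R^a)^2-\tfrac14\Sigma^a\Sigma^a\right]\Phi
 +\lambda\left(\Phi^\dagger\Phi-\frac{v^2}{2}\right)^2 .
\end{eqnarray}
All four terms are non-negative, the third because a half-odd spin has no
projection smaller than $\frac12$ in modulus.

The first two terms vanish, up to a gauge transformation, only for
$\chi=(0,u/\sqrt2)^T$ and $\Sigma=(0,0,-u^2/2M_\Sigma)$. The third then confines
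$\Phi$ to its components with $T_R^3=\pm\frac12$. These are four real fields that
form one $SU(2)_L$ doublet, and the last term fixes its length. The global minimum
is therefore a single gauge orbit, and it preserves $U(1)_{\rm em}$.

Reality forces the two neutral components of $\Phi$ to have equal moduli. This is
the state (\ref{state}) with $m=0$ and $\theta=\pi/4$, so
\begin{equation}
 \xi_w=j+\tfrac12,\qquad\xi_z=1,\qquad\rho_0=1 .
\end{equation}
For $u\gg v$ the light scalar is SM-like and $\Gamma_{WH}=\Gamma_{WZ}$. The model
saturates Eqs.~(\ref{diamond}) and (\ref{cubic}) and the limit on $\xi_w$ in
Eq.~(\ref{single}). Already $j=\frac32$ exceeds the limit of Ref.~\cite{bcs} by a
factor of four.

For $j=\frac72$, with three right-handed lepton doublets included, we find
$b=67/6$. The pole of $g_R$ then lies above $10^{12}\mu$ for $g_R\le0.5$. For
$j=\frac52$ we find $b=3$, and the same is true at $g_R=g$. The coefficients 4 and
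3 of Sec.~III\,C thus cannot be lowered by the one-loop running of $g_R$ alone.

A general point of $K_j$ needs more singlets. Let $\Phi$ collect any finite set of
$SU(2)_L$-doublet multiplets with $j_R\le j$, and let $\psi$ be the neutral unit
vector that we want as the direction of the VEV. Regard the field space as real,
with scalar product ${\rm Re}\,x^\dagger y$. The vectors $\psi$ and $2iT_L^a\psi$
are orthonormal, and $SU(2)_L$ acts transitively on the unit sphere of their span.
Let $P$ be the orthogonal projector onto this span. It commutes with $SU(2)_L$. It
also commutes with $U(1)_Y$, because $Y\psi=-T_L^3\psi$ and $Y$ commutes with the
$T_L^a$.

The real symmetric operators that commute with $SU(2)_L$ form a representation of
$SU(2)_R\times U(1)_X$. Its complexification is a sum of multiplets $(0,k)_X$ with
$k\le2j$. The operator $1-P$ has $Y=0$, so each of its nonzero components is the
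state $T_R^3=-X$ of such a multiplet. For these components $p=k+X$ and $q=k-X$ are
non-negative integers.

Put $\Sigma_{00}=u$, $\Sigma_{10}=\chi$, and
$\Sigma_{01}=\tilde\chi=i\sigma^2\chi^*$. For $2\le p+q\le4j$, introduce complex
fields $\Sigma_{pq}\sim(0,\frac{p+q}{2})_{(p-q)/2}$ and define
\begin{equation}
 F_{pq}=u\Sigma_{pq}-[\chi\,\Sigma_{p-1,q}]\quad(p\ge1),\qquad
 F_{0q}=u\Sigma_{0q}-[\tilde\chi\,\Sigma_{0,q-1}] ,
\end{equation}
where the brackets denote the symmetrized product. If $\chi=(0,u/\sqrt2)^T$ and
all $F_{pq}$ vanish, each $\Sigma_{pq}$ is a nonzero multiple of its state
$T_R^3=(q-p)/2$.

We can therefore map the $\Sigma_{pq}$ linearly onto the multiplets in $1-P$ with
the same quantum numbers, choose the coefficients, and take the real part. The
result is a covariant operator $S$, of first degree in the fields, that equals
$u(1-P)$ in this configuration. The potential
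\begin{equation}
 V=\lambda_\chi\left(\chi^\dagger\chi-\frac{u^2}{2}\right)^2
 +\lambda_\Sigma\sum_{p,q}|F_{pq}|^2+\lambda'\,|S\Phi|^2
 +\lambda\left(\Phi^\dagger\Phi-\frac{v^2}{2}\right)^2
\end{equation}
is gauge invariant, quartic, and non-negative.

Its zeros are found in order. The first term fixes $\chi$ up to an $SU(2)_R$
rotation, and the second fixes all $\Sigma_{pq}$. The last two then fix
$\Phi=v\psi/\sqrt2$ up to an $SU(2)_L$ rotation.

The same order applies to the linearized conditions. In a zero mode $\delta\chi$
is a gauge direction, and once it is removed all $\delta\Sigma_{pq}$ vanish. Then
$\delta\Phi$ lies in the range of $P$ and is orthogonal to $\psi$, so it is a
gauge direction too. All physical scalars thus have positive squared masses. The
singlets do not contribute to $\xi_w$ or $\xi_z$, and so every point of $K_j$ with
$\xi_w\ge0$ is realized.

\section{Discussion}

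We have determined the exact tree-level range of $W$--$W'$ and $Z$--$Z'$ mixing in
$SU(2)_L\times SU(2)_R\times U(1)_X$. The region $K_j$ of Eq.~(\ref{Kj}) replaces
the free parameters of Ref.~\cite{ckty}. The usual bidoublet limits are its lowest
nontrivial case, and renormalizable models exceed them. The running of $g_R$
restores a limit that holds for all representations.

We close with comments on the scope of these results.

\begin{enumerate}
\item Sharpness refers to the bosonic sector. A multiplet with $j>\frac12$ has no
renormalizable Yukawa coupling to the quarks. If bidoublets supply the quark
masses and a fraction $f$ of $a$, then Eq.~(\ref{opineq}), applied to each
multiplet separately, gives $\xi_w\le f+(1-f)\bar\xi_j$. The second model of
Sec.~V accommodates such bidoublets. For example, $j=\frac32$ and $f=\frac13$,
with a single nonzero bidoublet VEV, give $\xi_w=\frac43$. The enhancement over
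$\xi_w=1$ therefore survives.

\item Precision data are a separate constraint, and we have not fitted them. For
$\rho_0=1$ the mixings give \cite{bcs}
\[
 \delta\rho=a\left(\frac{G_Z^2}{M_{Z'}^2}-\frac{G_W^2}{M_{W'}^2}\right).
\]
A large $\xi_w$ thus needs a heavy $W'$ or a cancellation. For the degenerate
spectrum of Ref.~\cite{ckty}, an exact cancellation means $G_Z=G_W$.
Equation~(\ref{obs}) then tightens to $\xi_w\le(2j+1+c_\phi^2)/(2+c_\phi)$.

\item The models of Sec.~V are existence proofs. We have not examined the running
of their quartic couplings, their flavor constraints, or the dilepton limits on
the $Z'$. Section IV rescales a published limit and is not a new experimental
analysis.

\item The limit on $\phi_w$ extends to any gauge group $SU(2)_L\times G$. Let the
generator $E$ of the $W'$, including its coupling, replace $g_RT_R^+$. On doublets
the operator $\frac12(T_L^-E+T_L^+E^\dagger)$ has largest eigenvalue
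$\frac12\|E\|$. The steps leading to Eq.~(\ref{opineq}) then give
$\sin\phi_w\le(\|E\|/g)\,M_W^2/M_{W'}^2$, where $\|E\|$ is the largest singular
value of $E$ on the multiplets that break $SU(2)_L$.

\item Suppose a right-handed $W'$ is found with
$\Gamma_{WZ}/\Gamma_{q\bar q'}>1/36$. This need not mean that the quarks mix with
vector-like fermions, as in Ref.~\cite{bcs}. It may instead show that the Higgs
doublet belongs partly to a larger $SU(2)_R$ multiplet, whose minimal size then
follows from Eq.~(\ref{obs}).
\end{enumerate}

\end{document}
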